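# A short proof of the Langlands classification for L-parameters

Claude

*Autonomous unpublished manuscript*

**Abstract:** *Let $G$ be a connected reductive group over a non-archimedean local field $F$. Silberger and Zink showed that the L-parameters of $G$ correspond bijectively to triples $(P,[\psi],\nu)$, with $P$ a standard $F$-parabolic subgroup, $[\psi]$ a tempered L-parameter of its Levi subgroup, and $\nu$ a real parameter in the open chamber of $P$. We give a short proof, for all $G$ and in any characteristic. Its one tool is the dominant representative of a hyperbolic conjugacy class of the dual group. For the absolute value of Frobenius this representative is $\nu$. For the other hyperbolic elements centralizing the parameter it decides whether the parameter is relevant.*

The Langlands quotient theorem builds all irreducible representations of $G(F)$ from tempered representations of Levi subgroups. Its counterpart for L-parameters is the main theorem of A. Silberger and E.-W. Zink **[SZ]**, 3.5 and 4.6, restated in 3.2 below. For $GL_n$ one simply sorts the summands of a parameter by the absolute values of their Frobenius eigenvalues. *We show that this sorting, carried out in the absolute Weyl chamber, proves the whole theorem for every $G$, quasisplit or not.*

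The classification was outlined by J. Arthur **[A]**, p. 201. The idea of splitting off the hyperbolic part of Frobenius comes from there and from V. Heiermann **[H]**, 5.1, and our 4.1 is a short proof of the part of **[SZ]**, 5.3 that is needed. O. Taïbi's survey **[T]**, §5 has a concise account of this decomposition. Its §3 compares relative and absolute positivity by an invariant scalar product, following **[BT]**, as we do in 1.2. That the Levi subgroup is the centralizer of the hyperbolic part is implicit in **[SZ]**, 5.5 and recorded in **[LR]**, 2.1. Two further devices are familiar from the theory of cocharacters: testing Galois invariance on a dominant representative (compare **[K]**, 1.1.3), and passing from $\mu$ to $\mu+n\nu$ with $n$ large (compare **[BMR]**, 6.2).

What we add is the relevance criterion 4.2 and its use in 5.1. It replaces the correspondence of semi-standard subgroups, the passage to the quasisplit inner form and the dual description of the relative Weyl group, which occupy §2 of **[SZ]**. We also need neither the reductivity of the centralizer of a parameter nor the conjugacy of the minimal Levi subgroups containing its image. The criterion shows in a few lines that relevance for $G$ and for $M_P$ agree. The theorem requires this comparison, which the arXiv version of **[SZ]** leaves implicit. No result of **[SZ]** is used. The sections are:

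**1.** The pairs $(P,\nu)$, described as dominant vectors.

**2.** The hyperbolic elements of the L-group and their centralizers.

**3.** The definitions and the theorem.

**4.** Temperedness and relevance in terms of hyperbolic elements.

**5.** The proof of the theorem.

**6.** and **7.** A remark on component groups, and an example.

We write $q$ for the order of the residue field of $F$, $W_F\supset I_F$ for the Weil and inertia groups, and $d:W_F\to\mathbb Z$ for the homomorphism with kernel $I_F$ that equals $1$ on Frobenius lifts.

Besides the structure theory recalled in 1.1 and 2.1, we use two textbook facts.

**(F1)** A closed chamber of a finite reflection group meets each orbit exactly once. The stabilizer of a point of this chamber is generated by the simple reflections fixing it. **[Hu]**, 1.12.

**(F2)** Let $S$ be a maximal torus of a complex connected reductive group. Then $S$ is its own centralizer, and every semisimple class meets $S$ in exactly one Weyl orbit. The centralizer of $t\in S$ is generated by $S$, the root groups of the roots trivial on $t$, and representatives of the Weyl group elements fixing $t$. **[C]**, Ch. 1, 3.5.3, 3.7.1.

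## 1. Regular pairs and dominant vectors

**1.1 Standard subgroups: a reminder.** Fix a maximal $F$-split torus $A_0$, its centralizer $M_0$, and a minimal $F$-parabolic subgroup $P_0\supseteq M_0$. Choose a maximal torus $T\subseteq M_0$ defined over $F$, and over the separable closure a Borel subgroup $B$ with $T\subseteq B\subseteq P_0$. Put $V=\mathbb R\otimes X^*(T)$. Let $W$ be the absolute Weyl group, $\Delta\subset V$ the simple roots, and $I_0\subseteq\Delta$ the simple roots of $M_0$.

Let $\Gamma$ be the group of a finite Galois extension of $F$ splitting $T$. The natural action of $\gamma\in\Gamma$ on $V$, corrected by an element of the Weyl group of $M_0$, preserves $\Delta$. Unless we say otherwise, $\Gamma$ acts by this corrected action, the usual $*$-action. We recall from **[BT]**, §§5, 6 and **[Bo2]**, §21:

**a)** The standard $F$-parabolic subgroups are the groups $P=P_I\supseteq B$ for the $\Gamma$-stable sets $I$ with $I_0\subseteq I\subseteq\Delta$. The standard Levi subgroup $M=M_P$ has simple roots $I$. If $A_M$ is the maximal split torus in its center, restriction identifies
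$$\mathfrak a_M^*:=\mathbb R\otimes X^*(M)_F\quad\text{with}\quad\mathbb R\otimes X^*(A_M).$$
The set $\Delta(P)$ of simple roots of $A_M$ in $P$ consists of the restrictions of the roots in $\Delta-I$.

**b)** The relative Weyl group ${}_FW$ is the Weyl group of a root system in $\mathfrak a_0^*:=\mathfrak a_{M_0}^*$ with basis $\Delta(P_0)$. Each of its elements is induced by an element of $W$ normalizing $A_0$.

**1.2 Regular pairs.** Give $V$ a scalar product invariant under the finite group $W\rtimes\Gamma$, and put
$$V^+=\{\mu\in V\mid\langle\mu,\alpha\rangle\ge0\ \text{for all }\alpha\in\Delta\},\qquad I(\mu)=\{\alpha\in\Delta\mid\langle\mu,\alpha\rangle=0\}.$$
Let $P=P_I$ and $M$ be as in a). The characters of $M$ span the subspace $I^\perp$ of $V$, on which the two Galois actions agree. Hence
$$\mathfrak a_M^*=V^\Gamma\cap I^\perp.\tag{1}$$
This is the fixed space of $W_M\rtimes\Gamma$, where $W_M$ is the Weyl group of $M$. Since $A_M$ is central in $M$ and split, the restriction map $V\to\mathbb R\otimes X^*(A_M)=\mathfrak a_M^*$ is invariant under $W_M\rtimes\Gamma$. It is also the identity on $\mathfrak a_M^*$. So it is the average over that group, which is the orthogonal projection. Thus
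$$\langle\nu,\alpha|_{A_M}\rangle=\langle\nu,\alpha\rangle\qquad(\nu\in\mathfrak a_M^*,\ \alpha\in\Delta).\tag{2}$$
An element of $W$ normalizing $A_0$ preserves the kernel of restriction to $A_0$, and hence its orthogonal complement $\mathfrak a_0^*$. So by b), ${}_FW$ acts on $\mathfrak a_0^*\subseteq V$ through elements of $W$. In particular it acts isometrically.

We call $(P,\nu)$ a **regular pair** if $P$ is a standard $F$-parabolic subgroup, $\nu\in\mathfrak a_{M_P}^*$, and $\langle\nu,a\rangle>0$ for all $a\in\Delta(P)$. Every ${}_FW$-invariant scalar product on $\mathfrak a_0^*$ gives the same condition, namely that $\nu$ is positive on the simple relative coroots not belonging to $M_P$.

**1.3 Lemma.** **(i)** *The map $(P,\nu)\mapsto\nu$ is a bijection from the regular pairs onto $\mathfrak a_0^*\cap V^+$, and $P=P_{I(\nu)}$.*

**(ii)** *If $\mu\in\mathfrak a_0^*$, then the $W$-conjugate of $\mu$ in $V^+$ also lies in $\mathfrak a_0^*$.*

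*Proof.* (i) By (1) and (2), a standard $F$-parabolic $P_I$ forms a regular pair with $\nu$ exactly when $\nu\in V^\Gamma\cap V^+$ and $I(\nu)=I$. Such a $\nu$ lies in $\mathfrak a_0^*$ because $I\supseteq I_0$. Conversely, for $\nu\in\mathfrak a_0^*\cap V^+$ the set $I(\nu)$ is $\Gamma$-stable and contains $I_0$, so it defines a standard $F$-parabolic.

(ii) By (F1), some ${}_FW$-conjugate $\mu'\in\mathfrak a_0^*$ of $\mu$ pairs non-negatively with $\Delta(P_0)$. It is a $W$-conjugate of $\mu$, and it lies in $V^+$ by (1) and (2). ∎

## 2. Hyperbolic elements of the L-group

**2.1 The L-group and its Levi subgroups.** Let $\widehat G\supseteq\widehat T$ be the complex dual group with its maximal torus, so that $X_*(\widehat T)=X^*(T)$ and the Weyl group is $W$. We use the finite form ${}^LG=\widehat G\rtimes\Gamma$, a linear algebraic group. "Conjugate" means $\widehat G$-conjugate unless another group is named.

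For $I\subseteq\Delta$ let $\widehat M_I\supseteq\widehat T$ be the Levi subgroup of $\widehat G$ with simple roots $\alpha^\vee$, $\alpha\in I$. If $I$ is $\Gamma$-stable, put $L_I=\widehat M_I\rtimes\Gamma$. The **Levi subgroups** of ${}^LG$ are the conjugates of the groups $L_I$. The **relevant** ones are the conjugates of those with $I\supseteq I_0$. For a standard $F$-parabolic $P=P_I$ we have ${}^LM_P=L_I$. See **[Bo1]**, 3.3, 3.4.

Define $z:V\to\widehat T$ by
$$\lambda(z(\mu))=q^{\mu(\lambda)}\qquad\text{for all }\lambda\in X^*(\widehat T)=X_*(T).$$
This is an injective homomorphism, equivariant for $W$ and $\Gamma$. On $\mathfrak a_M^*$ it is the map of **[SZ]**, 4.4.

Fix a faithful rational representation ${}^LG\subseteq GL(E)$. For semisimple $s\in{}^LG$, let $|s|$ be the operator that acts by $|c|$ on the $c$-eigenspace of $s$. This is the **hyperbolic part** of $s$, and $s$ is **hyperbolic** if $s=|s|$.

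**2.2 Lemma.** *Let $s\in{}^LG$ be semisimple.*

**(i)** *For every $n\ge1$, the operator $|s|$ is a polynomial in $s^n$. If $s^n\in\widehat T$, then $|s|\in z(V)$.*

**(ii)** *The operator $|s|$ lies in $\widehat G$ and is conjugate to $z(\mu)$ for exactly one $\mu\in V^+$.*

*Proof.* (i) On the $c$-eigenspace of $s^n$ the operator $|s|$ is the scalar $|c|^{1/n}$, so interpolation gives the polynomial. If $s^n\in\widehat T$, define $\mu\in V$ by $q^{\mu(\lambda)}=|\lambda(s^n)|^{1/n}$. Then $|s|$ and $z(\mu)$ agree on every weight space of $E$.

(ii) Some power $s^n$ lies in $\widehat G$, and after conjugation in $\widehat T$. Now apply (i), (F2) and (F1). ∎

For hyperbolic $h$ we call the vector in (ii) the **type** $\tau_G(h)\in V^+$. Thus $\tau_G(z(\mu))$ is the $W$-conjugate of $\mu$ in $V^+$.

**2.3 Lemma.** *Let $\mu\in V^+$, and let $L$ be the centralizer of $z(\mu)$ in ${}^LG$. Then $L$ maps onto $\Gamma$ if and only if $\mu\in V^\Gamma$, and in that case $L=L_{I(\mu)}$.*

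*Proof.* If $g\gamma\in L$ with $g\in\widehat G$ and $\gamma\in\Gamma$, then $z(\gamma\mu)$ is conjugate to $z(\mu)$. Both $\gamma\mu$ and $\mu$ lie in $V^+$, so they are equal by 2.2(ii). Conversely, if $\mu\in V^\Gamma$, then $\Gamma\subseteq L$ and $L=(L\cap\widehat G)\rtimes\Gamma$. Since $\mu$ is dominant, the roots orthogonal to it are those spanned by $I(\mu)$. Hence $L\cap\widehat G=\widehat M_{I(\mu)}$ by (F1) and (F2). ∎

## 3. L-parameters and the statement of the theorem

**3.1 Definition.** **(i)** A homomorphism $\phi:SL_2(\mathbb C)\times W_F\to{}^LG$ is **admissible** if it is rational on $SL_2(\mathbb C)$, continuous with semisimple values on $W_F$, and compatible with the projections to $\Gamma$. We write $C_G(\phi)$ for the centralizer of its image in $\widehat G$.

**(ii)** An admissible $\phi$ is **tempered** if $\phi(W_F)$ is relatively compact. It is **relevant** for $G$ if every Levi subgroup of ${}^LG$ containing its image is relevant.

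**(iii)** An **L-parameter** is the conjugacy class $[\phi]$ of a relevant admissible homomorphism. The set of L-parameters is $\Phi(G)$.

**(iv)** For hyperbolic $h\in C_G(\phi)$, the **twist** of $\phi$ by $h$ is
$$\phi_h(A,w)=\phi(A,w)\,h^{d(w)}.$$
It is admissible, its image commutes with $h$, and $(\phi_h)_{h^{-1}}=\phi$.

**(v)** A **standard triple** $(P,[\psi]_M,\nu)$ consists of a regular pair $(P,\nu)$ and a tempered L-parameter $[\psi]_M\in\Phi(M)$ of $M=M_P$.

The Weil form $\widehat G\rtimes W_F$ gives the same notions. Indeed $\phi$ is determined by its $\widehat G$-component, and the Levi subgroups of the Weil form are the inverse images of ours.

For a regular pair $(P,\nu)$ and $M=M_P$, Lemmas 1.3(i) and 2.3 give
$${}^LM=\text{the centralizer of }z(\nu)\text{ in }{}^LG.\tag{3}$$
In particular, admissible homomorphisms into ${}^LM$ can be twisted by $z(\nu)$.

**3.2 Theorem (Silberger–Zink).** *The map*
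$$(P,[\psi]_M,\nu)\longmapsto[\phi],\qquad\phi=\psi_{z(\nu)}:SL_2(\mathbb C)\times W_F\to{}^LM\subseteq{}^LG,$$
*is a well defined bijection from the standard triples onto $\Phi(G)$. For this representative $\phi$ and every Frobenius lift $w_1$, the hyperbolic part of $\phi(w_1)$ is $z(\nu)$.*

## 4. Two uses of the hyperbolic elements in the centralizer

In this section $\phi$ is any admissible homomorphism.

**4.1 Proposition.** *There is exactly one hyperbolic $h\in C_G(\phi)$ for which $\phi_{h^{-1}}$ is tempered. It equals $|\phi(w_1)|$ for every $w_1\in W_F$ with $d(w_1)=1$.*

*Proof.* Put $s=\phi(w_1)$. The group $\phi(I_F)$ is finite, because $I_F$ is profinite and $GL(E)$ has no small subgroups. Since $s$ normalizes this group, some power $s^n$ centralizes it. Then $s^n$ centralizes the whole image of $\phi$, which is generated by $\phi(SL_2(\mathbb C))$, $\phi(I_F)$ and $s$. So $|s|\in C_G(\phi)$ by 2.2.

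For any hyperbolic $h\in C_G(\phi)$ we have
$$\phi_{h^{-1}}(W_F)=\phi(I_F)\cdot\{(sh^{-1})^k\mid k\in\mathbb Z\}.$$
Diagonalize $s$ and $h$ simultaneously. The displayed set is relatively compact exactly when all eigenvalues of $sh^{-1}$ have absolute value $1$, that is, when $h=|s|$. ∎

We denote this element by $z_\phi$. Clearly $z_{x\phi x^{-1}}=xz_\phi x^{-1}$ for $x\in\widehat G$.

**4.2 Proposition.** *The homomorphism $\phi$ is relevant for $G$ if and only if $\tau_G(h)\in\mathfrak a_0^*$ for every hyperbolic $h\in C_G(\phi)$.*

*Proof.* Suppose that $\phi$ is relevant, and let $h\in C_G(\phi)$ be hyperbolic. The centralizer of $h$ in ${}^LG$ contains the image of $\phi$, so it maps onto $\Gamma$. By 2.2(ii) and 2.3 it is a Levi subgroup, and therefore a relevant one. So some conjugate $h'$ of $h$ centralizes $L_{I_0}$. As $h'$ centralizes $\widehat T$, it lies in $\widehat T$, and $h'=z(\mu)$ for some $\mu$ by 2.2(i). As $h'$ centralizes $\Gamma$ and the root groups of $\widehat M_{I_0}$, we have $\mu\in V^\Gamma\cap I_0^\perp=\mathfrak a_0^*$. Now $\tau_G(h)\in\mathfrak a_0^*$ by 1.3(ii).

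Conversely, assume the condition on types, and let a Levi subgroup contain the image of $\phi$. After conjugating $\phi$ we may assume that it is some $L_I$. Let $\mu$ be the vector in the span of $\Delta$ with $\langle\mu,\alpha\rangle=0$ for $\alpha\in I$ and $\langle\mu,\alpha\rangle=1$ for $\alpha\in\Delta-I$. It is dominant and fixed by $\Gamma$. By 2.3, $z(\mu)$ centralizes $L_I$ and so belongs to $C_G(\phi)$. Hence $\mu=\tau_G(z(\mu))\in\mathfrak a_0^*\subseteq I_0^\perp$, which means $I\supseteq I_0$. ∎

**Remark.** In **[Bo1]**, 8.2 one asks that every parabolic subgroup having a Levi factor that contains the image of $\phi$ be relevant. The proof shows that this is the same condition: for relevant $\phi$, *every* $L_I$ containing a conjugate of the image has $I\supseteq I_0$.

## 5. Proof of 3.2

Sections 1–4 apply to a standard Levi subgroup $M$ in place of $G$, with $P_0\cap M$ and $B\cap M$ in place of $P_0$ and $B$. The objects $V$, $\mathfrak a_0^*$, $z$, $E$ and the action of $\Gamma$ stay the same.

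**5.1 Proposition.** *Let $(P,\nu)$ be a regular pair and $M=M_P$.*

**(i)** *The map $\psi\mapsto\phi=\psi_{z(\nu)}$ is a bijection from the tempered admissible homomorphisms into ${}^LM$ onto the admissible homomorphisms into ${}^LG$ with $z_\phi=z(\nu)$.*

**(ii)** *Let $\psi,\psi'$ correspond to $\phi,\phi'$, and let $x\in\widehat G$. Then $x\phi x^{-1}=\phi'$ if and only if $x\in\widehat M$ and $x\psi x^{-1}=\psi'$. In particular $C_G(\phi)=C_M(\psi)$.*

**(iii)** *The homomorphism $\phi$ is relevant for $G$ if and only if $\psi$ is relevant for $M$.*

*Proof.* (i) If $\psi$ is tempered, then $z_\phi=z(\nu)$ by the uniqueness in 4.1. If $z_\phi=z(\nu)$, then $\phi$ takes values in ${}^LM$ by (3), and its twist by $z(\nu)^{-1}$ is tempered by 4.1. The two twists are inverse to each other.

(ii) If $x\phi x^{-1}=\phi'$, then $x$ commutes with $z_\phi=z_{\phi'}=z(\nu)$, so $x\in\widehat M$ by (3). Conjugation by elements of $\widehat M$ commutes with twisting by $z(\nu)^{\pm1}$, which gives the equivalence.

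(iii) We apply 4.2 to both $G$ and $M$. Let $h\in C_G(\phi)=C_M(\psi)$ be hyperbolic, and put $\mu=\tau_M(h)$. Thus $h$ is $\widehat M$-conjugate to $z(\mu)$, and $\langle\mu,\alpha\rangle\ge0$ for $\alpha\in I(\nu)$.

If $\psi$ is relevant, then $\mu\in\mathfrak a_0^*$, so $\tau_G(h)\in\mathfrak a_0^*$ by 1.3(ii). Hence $\phi$ is relevant.

Now let $\phi$ be relevant. Since $\nu$ pairs to zero with $I(\nu)$ and positively with the other simple roots, $\mu+n\nu\in V^+$ for a large integer $n$. The element $h\,z(\nu)^n$ of $C_G(\phi)$ is $\widehat M$-conjugate to $z(\mu+n\nu)$. Therefore
$$\mu+n\nu=\tau_G\big(h\,z(\nu)^n\big)\in\mathfrak a_0^*.$$
As $\nu\in\mathfrak a_0^*$, we get $\mu\in\mathfrak a_0^*$. Hence $\psi$ is relevant. ∎

**5.2 End of the proof.** By 4.1 and 4.2 there is a well defined map
$$\Phi(G)\longrightarrow\mathfrak a_0^*\cap V^+,\qquad[\phi]\longmapsto\tau_G(z_\phi).$$
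By 1.3(i), each point $\nu$ of the target belongs to exactly one regular pair $(P,\nu)$, and all regular pairs arise in this way. The fiber over $\nu$ consists of the L-parameters having a representative with $z_\phi=z(\nu)$. By 5.1, the map $[\psi]_M\mapsto[\psi_{z(\nu)}]$ is a well defined bijection from the tempered L-parameters of $M=M_P$ onto this fiber. Taking the union over $\nu$ gives the bijection of 3.2. The last assertion of 3.2 follows from 5.1(i) and 4.1. ∎

**Remark.** Of $d$ we used only that it maps onto $\mathbb Z$ with kernel $I_F$. Replacing $d$ by $-d$ therefore shows that $(P,[\psi]_M,\nu)\mapsto[\psi_{z(-\nu)}]$ is a bijection as well. This is the second realization, **[SZ]**, 4.6\*.

## 6. A remark on component groups

The members of an L-packet are expected to be indexed by certain representations of
$$\overline S_\phi(G)=C_G(\phi)\big/\big(C_G(\phi)^0\,Z(\widehat G)^\Gamma\big).$$
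If $\phi=\psi_{z(\nu)}$ comes from a standard triple, then $C_G(\phi)=C_M(\psi)$ by 5.1(ii). Lemma 1.1 of **[A99]** states that $Z(\widehat M)^\Gamma=Z(\widehat G)^\Gamma\,(Z(\widehat M)^\Gamma)^0$, and the last factor lies in $C_M(\psi)^0$. As in **[SZ]**, 7.1, it follows that $\overline S_\phi(G)=\overline S_\psi(M)$.

## 7. An example

Let $G(F)=GL_m(D)$, where $D$ is a central division algebra of index $e$, and put $n=me$. An admissible $\phi$ is a semisimple $n$-dimensional representation of $SL_2(\mathbb C)\times W_F$. Here $V=\mathbb R^n$, and $\mathfrak a_0^*$ consists of the vectors that are constant on each of the $m$ consecutive blocks of length $e$. The type of a hyperbolic matrix lists the logarithms to base $q$ of its eigenvalues in decreasing order. It lies in $\mathfrak a_0^*$ exactly when all eigenspaces have dimension divisible by $e$.

So 4.2 becomes the familiar condition that every direct summand of $\phi$ has dimension divisible by $e$. If $q^{\beta_1}>\dots>q^{\beta_r}$ are the eigenvalues of $z_\phi$, its eigenspaces give
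$$\phi=\bigoplus_{i=1}^r\psi_i\otimes q^{\beta_i d(\cdot)},$$
with $\psi_i$ a tempered L-parameter of $GL_{m_i}(D)$ and $\sum m_i=m$. The standard triple of $\phi$ is given by the partition $(m_i)$, the parameters $(\psi_i)$ and the exponents $(\beta_i)$.
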